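\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pois}{\operatorname{Pois}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Short Proof of the Tight Non-Adaptive Prophet Inequality\\
for Truncated $R_1$-Partition Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that items are divided into parts, and that we may accept at most one item per part and at most $k$ items in total. Jiang recently proved that the best competitive ratio of thresholds fixed in advance for this prophet inequality problem is $\approx 2.179$. The known proofs of the upper bound round an ex-ante solution with an online contention resolution scheme.

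We give a short, self-contained proof that uses a different algorithm. The threshold of a part is the larger of a global price and the median of the part's maximum value. The analysis is the classical split into revenue and surplus, together with one inequality for sums of Bernoulli variables. It needs no relaxation, no induction over arrivals and no limiting argument, and it applies to every arrival order.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online algorithm, which sees independent random values one at a time, with a prophet who chooses a feasible set in hindsight. For a single choice, one fixed threshold earns half of the prophet's value~\cite{KS78,SC84}. The factor $2$ persists under any matroid constraint if thresholds may react to the past~\cite{KW12}. Posted-price mechanisms often call for thresholds that do not react~\cite{CGKM24}, and one would like to know what this restriction costs.

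Jiang~\cite{Jia26a} determined the cost for truncated $R_1$-partition matroids: the optimal ratio rises from $2$ to $\approx2.179$. The main technical result of that paper is the upper bound. Its proof rounds an ex-ante solution by an online contention resolution scheme (OCRS), which is analyzed by induction along the arrival order. The probability of running out of capacity is bounded by an implicitly defined Poisson function, and this bound comes from splitting Bernoulli variables repeatedly and passing to a limit.

A subsequent paper~\cite{Jia26b} extends the ratio to arbitrary local ranks and settles laminar matroids, using the same OCRS. Its proof for truncated partition matroids handles most cases by a convex-order comparison. For local rank $1$ and global rank $2$ or $3$, which includes the tight case, that proof returns to the argument of~\cite{Jia26a}. Its analysis of general laminar matroids goes through an optimization over chains of Poisson counts.

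In this paper we show that the theorem of~\cite{Jia26a} follows directly from a pricing rule.

\subsection{Our Results}

The function $(5+3y)e^{-y}$ decreases from $5$ to $0$ on $[0,\infty)$. Let $\lambda\approx0.47294$ be the point where it equals $4$. This equation says exactly that the two fractions below agree, and we set
\begin{equation}\label{eq:alpha}
\alpha:=\frac{(1+\lambda)e^{-\lambda}}{2}=\frac{2-e^{-\lambda}}{3}\approx0.45894 .
\end{equation}
Then $1/\alpha\approx2.179$ is the constant of~\cite{Jia26a}. We prove that it is the optimal competitive ratio of non-adaptive algorithms for truncated $R_1$-partition matroids (Theorems~\ref{thm:lower} and~\ref{thm:upper}). Table~\ref{tab:compare} compares our proof of the upper bound with the original one. The other matroid classes of~\cite{Jia26a,Jia26b} are not treated here.

\begin{table}[ht]
\centering
\caption{The two proofs of the upper bound}
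\label{tab:compare}
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{p{0.19\linewidth}p{0.37\linewidth}p{0.35\linewidth}}
\toprule
 & Jiang~\cite{Jia26a} & This paper\\
\midrule
Thresholds & one per item, computed recursively from an ex-ante optimum & one per part: a global price or a median\\
Accounting & induction along the arrival order & one pointwise inequality\\
Poisson comparison & repeated splitting, a limit, and a derivative bound & a unimodal ratio of two mass functions\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Medians and a global price.}
We give each part its median threshold, and then raise a common floor under all thresholds until at most $\alpha k$ items are accepted in expectation. The floor earns an $\alpha$ fraction of the revenue it could possibly earn. A part earns an $\alpha$ fraction of its possible surplus provided that, with probability at least $\alpha$, it ends up unused while the global capacity is not exhausted.

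\paragraph{A dichotomy for Bernoulli sums.}
Let $W$ count the other parts in which some item meets its threshold. We show that either $\Pr[W<k]\ge2\alpha$ or $\E[\min\{W+1,k\}]\ge(k+1)\alpha$. In the first case the probability we need is at least $\alpha$ because of the median, and in the second because of the floor. The constant in~\eqref{eq:alpha} is the one for which a Poisson variable meets both alternatives with equality at $k=2$.

\subsection{Related Work}

\paragraph{Non-adaptive prophet inequalities.}
Constant ratios are known for graphic matroids~\cite{CGKM24} and several other classes~\cite{PS26}, but are impossible for general matroids~\cite{FSZ16}. The ratio $2$ is recovered if the algorithm may also tighten the feasibility constraint~\cite{KP26}, which is not allowed here. That the ratio $1/\alpha$ is achievable without knowing the arrival order was shown in~\cite{Jia26b}, by a reduction to a worst-case order. We take three things from Jiang's papers. The hard instance is that of~\cite{Jia26a}, and so is the choice of Poisson mean $(k-1)/2$ for $k\ge3$. Testing feasibility by adding one item and comparing the expected count with $(k+1)\alpha$ appears in~\cite{Jia26b}.

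\paragraph{Static pricing.}
The median rule and its analysis are due to Samuel-Cahn~\cite{SC84}. Chawla, Devanur and Lykouris~\cite{CDL24} extended the split into revenue and surplus to $k$ identical units, with a price calibrated by the expected number of sales, and showed that Poisson demand is the worst case. Our algorithm combines these two rules.

\paragraph{Relative log-concavity.}
Newton's inequalities~\cite{HLP52} imply that a Bernoulli sum is log-concave relative to any Poisson law. Deriving crossing properties from this relation is a standard technique; see Whitt~\cite{Whi85} and Yu~\cite{Yu10}. We prove the few lines of it that we use.

\section{Preliminaries}

\subsection{Matroid Prophet Inequalities}

\begin{definition}[Truncated $R_1$-partition matroid]
A finite set of items is divided into disjoint parts, and an integer $k\ge1$ is given. A set of items is independent if it has at most $k$ items, and at most one from each part.
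\end{definition}

The items have independent nonnegative values $X_i$ with known distributions. They arrive one at a time, and each must be accepted or rejected on arrival. We write $\alg$ for the total value accepted and $\opt$ for the largest total value of an independent set. An algorithm is $\rho$-competitive if $\E[\opt]\le\rho\,\E[\alg]$ on all instances. A \emph{Bernoulli sum} is a sum of finitely many independent $\{0,1\}$-valued variables.

\subsection{Non-Adaptive Algorithms and Tie-Breaking}

A non-adaptive algorithm fixes a threshold for every item before seeing any value. An item \emph{passes} if its value is at least its threshold. The algorithm accepts precisely the passing items that keep the accepted set independent.

Following~\cite{Jia26a}, we present the algorithm for continuous distributions and treat atoms by random tie-breaking. Concretely, each item draws an independent uniform label in $[0,1]$, thresholds become pairs in $[0,\infty)\times[0,1]$, and (value, label) is compared with the threshold lexicographically. Passing probabilities vary continuously along this order, so the thresholds below still exist. The analysis is unchanged, because it only needs that values above the threshold pass and values below it do not. For the lower bound, conditioning on the algorithm's randomness reduces us to deterministic thresholds.

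\section{Truncated \texorpdfstring{$R_1$}{R1}-Partition Matroids}

By~\eqref{eq:alpha}, a variable $P\sim\pois(\lambda)$ satisfies
\begin{equation}\label{eq:ranktwo}
\Pr[P<2]=2\alpha,\qquad \E[\min\{P+1,2\}]=3\alpha,\qquad \E[\min\{P,2\}]=\alpha ,
\end{equation}
where the third identity is the difference of the first two. Both bounds rest on these identities.

\subsection{The Lower Bound}

\begin{theorem}[Jiang~\cite{Jia26a}]\label{thm:lower}
For every $\rho<1/\alpha$ there is a truncated $R_1$-partition instance on which every non-adaptive algorithm has $\E[\opt]>\rho\,\E[\alg]$.
\end{theorem}

\begin{proof}
We use Jiang's instance with $r:=\lambda/(1+\lambda)<1/2$.

\paragraph{Construction.}
Let $k=2$ and $\eps\in(0,1)$. First come $N$ singleton parts, each worth $r$ with probability $\eps$. The last part consists of an item worth $1$, followed by an item worth $1/\eps$ with probability $\eps$. All values not specified are $0$.

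\paragraph{Prophet value.}
The best singleton and the better of the last two items give
\[
\E[\opt]\ge r\bigl(1-(1-\eps)^N\bigr)+2-\eps .
\]

\paragraph{Non-adaptive algorithms.}
Suppose $m$ singletons have threshold at most $r$, and let $Z\sim\operatorname{Bin}(m,\eps)$ count those among them that are worth $r$. The singletons contribute at most $r\min\{Z,2\}$. Given their values, the last part contributes at most $1$ in expectation, and nothing if $Z\ge2$. With $y:=m\eps$ we have $\Pr[Z=0]\le e^{-y}$ and $\Pr[Z=1]\le ye^{-y}/(1-\eps)$. Hence
\[
\E[\alg]\le 2r+(1-2r)\Pr[Z=0]+(1-r)\Pr[Z=1]\le\frac{V(y)}{1-\eps},
\]
where $V(y):=2r+\bigl(1-2r+(1-r)y\bigr)e^{-y}$. Since $V'(y)=(r-(1-r)y)e^{-y}$, the maximum of $V$ is at $y=r/(1-r)=\lambda$. By~\eqref{eq:ranktwo} it equals
\[
V(\lambda)=r\E[\min\{P,2\}]+\Pr[P<2]=(2+r)\alpha .
\]
Taking $\eps$ small and then $N$ large proves the theorem.
\end{proof}

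\subsection{The Matching Upper Bound}

\paragraph{Thresholds.}
For each part $B$, choose $m_B$ with $\Pr[\max_{i\in B}X_i\ge m_B]=1/2$. Given a global price $t\ge0$, assign the threshold $\max\{t,m_B\}$ to all items of $B$. Call a part \emph{active} if one of its items passes, and let $D_t$ be the number of active parts. The function $\E[\min\{D_t,k\}]$ is continuous in $t$ and tends to $0$. Our algorithm uses
\[
T:=\min\bigl\{t\ge0:\ \E[\min\{D_t,k\}]\le\alpha k\bigr\},
\qquad T_B:=\max\{T,m_B\}.
\]
Write $D:=D_T$, and let $p_B$ be the probability that $B$ is active under these thresholds. By construction,
\begin{align}
\E[\min\{D,k\}]&\le\alpha k, &&\text{with equality if } T>0;\label{eq:global}\\
p_B&\le 1/2, &&\text{with equality if } T_B>T.\label{eq:local}
\end{align}

\begin{theorem}\label{thm:upper}
The thresholds $T_B$ satisfy $\E[\alg]\ge\alpha\,\E[\opt]$ on every truncated $R_1$-partition instance. This holds for any arrival order, even one chosen after seeing the values.
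\end{theorem}

We need one lemma, whose proof is in Appendix~\ref{app:dichotomy}.

\begin{lemma}\label{lem:dichotomy}
For every Bernoulli sum $W$ and every integer $k\ge1$,
\[
\Pr[W<k]\ge2\alpha\qquad\text{or}\qquad\E[\min\{W+1,k\}]\ge(k+1)\alpha .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Y_B$ indicate that $B$ is active. Then $W_B:=D-Y_B$ is a Bernoulli sum that is independent of the values in $B$. Define
\[
U_B:=(T_B-T)+\sum_{i\in B}\E[(X_i-T_B)^+],\qquad F_B:=(1-p_B)\Pr[W_B<k].
\]

\paragraph{Prophet value.}
Write the value of $i\in B$ as $T+(T_B-T)+(X_i-T_B)$. The prophet collects the first term at most $k$ times, and the second at most once per part. Therefore
\begin{equation}\label{eq:opt}
\E[\opt]\le kT+\sum_B U_B .
\end{equation}

\paragraph{Algorithm value.}
The algorithm takes the first passing item of each active part until it has $k$ items. So it accepts $\min\{D,k\}$ items, and it accepts an item from an active part $B$ whenever $W_B<k$. That item is worth at least $T_B$, and it is item $i$ if $i$ alone passes in $B$. Thus, for all values and all orders,
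\begin{align*}
\alg\ge{}& T\min\{D,k\}\\
&+\sum_B\one\{W_B<k\}\Bigl((T_B-T)Y_B+\sum_{i\in B}(X_i-T_B)^+\,\one\{\text{no item of $B\setminus\{i\}$ passes}\}\Bigr).
\end{align*}
Now take expectations. The first term gives $\alpha kT$ by~\eqref{eq:global}. By~\eqref{eq:local}, $(T_B-T)p_B=(T_B-T)(1-p_B)$. The last indicator is independent of $X_i$ and has mean at least $1-p_B$. Hence
\begin{equation}\label{eq:alg}
\E[\alg]\ge\alpha kT+\sum_B F_BU_B .
\end{equation}

\paragraph{Comparing the two.}
It remains to check that $F_B\ge\alpha$. If $\Pr[W_B<k]\ge2\alpha$, this follows from $p_B\le1/2$. Otherwise, Lemma~\ref{lem:dichotomy} and~\eqref{eq:global} give
\[
F_B=\Pr[Y_B=0,\ W_B<k]=\E[\min\{W_B+1,k\}]-\E[\min\{D,k\}]\ge(k+1)\alpha-k\alpha=\alpha .\qedhere
\]
\end{proof}

\begin{remark}
As in~\cite{Jia26a}, the guarantee also holds against the ex-ante relaxation. The top $x_i$ quantile of item $i\in B$ contributes at most $T_Bx_i+\E[(X_i-T_B)^+]$. If $\sum_ix_i\le k$ and $\sum_{i\in B}x_i\le1$ for all $B$, these contributions sum to at most the right side of~\eqref{eq:opt}.
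\end{remark}

\section{Conclusion and Open Problems}

For truncated $R_1$-partition matroids, the optimal non-adaptive ratio is attained by median thresholds above a common floor. Two questions remain about how far this pricing argument reaches.
\begin{enumerate}
\item The ratio $1/\alpha$ also holds for larger local ranks~\cite{Jia26b}. Can it be attained there with a single threshold per part?
\item Does one price for each set of a laminar family give a short proof of the optimal laminar ratio $\approx2.317$ of~\cite{Jia26b}?
\end{enumerate}

\appendix

\section{Deferred Proof of Lemma~\ref{lem:dichotomy}}
\label{app:dichotomy}

We show that a Bernoulli sum that beats a Poisson variable on one tail also beats it on all earlier tails. It then suffices to find one Poisson variable that satisfies both alternatives of the lemma.

\begin{lemma}\label{lem:cross}
Let $W$ be a Bernoulli sum and let $P$ be Poisson with positive mean. If $\Pr[W\ge k]>\Pr[P\ge k]$, then $\Pr[W\ge j]\ge\Pr[P\ge j]$ for all $j\le k$.
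\end{lemma}

\begin{proof}
The polynomial $f(z)=\E[z^W]$ is a product of real linear factors. By Rolle's theorem, each derivative $g=f^{(j-1)}$ is constant or has only real roots $z_\ell$. Therefore
\[
(g')^2-gg''=g^2\sum_\ell(z-z_\ell)^{-2}\ge0
\]
off the roots, and the left side is nonnegative on all of $\mathbb R$ by continuity. At $z=0$ this says that the sequence $f^{(j)}(0)=j!\Pr[W=j]$ is log-concave. So is the ratio $\Pr[W=j]/\Pr[P=j]$, which differs from it by a geometric factor. As the support of $W$ is an interval of integers, this ratio is unimodal, and
\[
J:=\{j:\Pr[W=j]>\Pr[P=j]\}
\]
is an interval. By hypothesis, $J$ has an element that is at least $k$.

Fix $j\le k$. If $J$ has no element below $j$, then $\Pr[W<j]\le\Pr[P<j]$. Otherwise $J$ contains $j,\dots,k-1$, and we add the inequalities at these points to the hypothesis. Either way, $\Pr[W\ge j]\ge\Pr[P\ge j]$.
\end{proof}

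\begin{lemma}\label{lem:witness}
For every $k\ge2$, some Poisson variable $P$ with positive mean satisfies both $\Pr[P<k]\ge2\alpha$ and $\E[\min\{P+1,k\}]\ge(k+1)\alpha$.
\end{lemma}

\begin{proof}
For $k=2$ this is~\eqref{eq:ranktwo}. For $k\ge3$, put $n=k-1$ and take $P\sim\pois(n/2)$. Then
\[
\E[\min\{P+1,k\}]\ge\Pr[P<k]+\E[P\,\one\{P\le k\}]=\frac{k+1}{2}\Pr[P<k],
\]
so the second inequality follows from the first. For the first, use the gamma integral for the Poisson tail:
\[
h_n:=\Pr[P\ge n+1]=\int_0^{n/2}\frac{s^ne^{-s}}{n!}\,ds=\frac{n^{n+1}}{n!}\int_0^{1/2}(xe^{-x})^n\,dx .
\]
On $[0,1/2]$ we have $xe^{-x}\le1/(2\sqrt e)$. Thus, for $n\ge3$,
\[
\frac{h_{n+1}}{h_n}\le\frac{(1+1/n)^{n+1}}{2\sqrt e}\le\frac{(4/3)^4}{2\sqrt e}<1 .
\]
Since $h_2=1-\frac52e^{-1}<0.081$ and $h_3=1-\frac{67}{16}e^{-3/2}<0.066$, we get $\Pr[P<k]>0.919$ for all $k\ge3$. Finally, $\lambda<0.473$ gives $e^{-\lambda}>0.623$, so $2\alpha<0.918$ by~\eqref{eq:alpha}.
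\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
For $k=1$ the second alternative reads $1\ge2\alpha$, which is true. For $k\ge2$, take $P$ from Lemma~\ref{lem:witness}. If $\Pr[W<k]<2\alpha$, then $\Pr[W\ge k]>\Pr[P\ge k]$, and Lemma~\ref{lem:cross} yields
\[
\E[\min\{W+1,k\}]=\sum_{j=0}^{k-1}\Pr[W\ge j]\ge\sum_{j=0}^{k-1}\Pr[P\ge j]=\E[\min\{P+1,k\}]\ge(k+1)\alpha .\qedhere
\]
\end{proof}

\end{document}
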